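\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Remanent magnetization of disordered quantum antiferromagnets to all orders in the exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fully polarized antiferromagnet in strong random fields retains part of its magnetization. This remanence has been calculated to lowest order in the transverse exchange $J$, assuming many-body localization. We prove, without that assumption, that it is given to all orders by a single series in powers of $J$ and $\log J$, independent of the system size and of the observation time. The result holds in any dimension at all polynomially long times, and in chains up to stretched-exponential times. For chains we calculate the first new terms. At weak Ising coupling the known linear cusp is followed by a $J^2\log J$ term. At strong Ising coupling, where the lowest order is analytic, there is a cusp $|J|^3$.
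\end{abstract}

\maketitle

\paragraph{Introduction.}
Disorder can prevent an isolated quantum system from forgetting its initial state~\cite{anderson}. In interacting systems this is known as Many-Body Localization (MBL)~\cite{baa}. It is attributed to quasi-local conserved operators~\cite{liom}, and is usually probed through the survival of an imprinted density pattern~\cite{bloch}. Ros and M\"uller~\cite{rm} proposed a simpler probe for magnets: polarize an antiferromagnet whose magnetization is not conserved, remove the polarizing field, and measure what remains. Their model is
\begin{equation}\label{H}
H=\sum_k h_k\sigma^z_k-\sum_{\langle kl\rangle}\sum_{\alpha=x,y,z}J_\alpha\sigma^\alpha_k\sigma^\alpha_l ,
\end{equation}
with independent fields $h_k$ uniform in $[-h,h]$, and $g\equiv-J_z\ge0$. For a chain with $J_y=0$, they dressed the spins across a single bond and found the remanence $1-(\pi|J_x|/h)(1-g/h)+O(J_x^2)$ for $g<h$. For $g>h$ their lowest-order result is analytic. They left the higher orders as an open problem.

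Since then, few-site models have accounted for the leading correction to the related density imbalance~\cite{haldar}, and linked-cluster expansions have been evaluated numerically~\cite{nlce}. Proofs of full MBL in chains assume limited level attraction~\cite{imbrie,borgnia} or use special disorder distributions, such as very weak links~\cite{borgnia}. Without such input, it is known that relaxation can be slower than any power of the coupling~\cite{slow}, and that segments of limited length are localized with high probability~\cite{drghp}. These results bound the loss of memory but do not determine it. It is not even evident that the remanence has a definite value at higher orders. Resonant clusters can have very small level spacings, so that time averages might keep drifting, or might depend on distant spins.

In this work we show that it does have a definite value at every order, and we establish the form of the expansion. We make no assumption on localization or on level statistics. We then calculate the first terms beyond Ref.~\cite{rm}.

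\paragraph{The remanence to all orders.}
We consider~\eqref{H} on a set $\Lambda\subset\mathbb{Z}^d$ containing the origin, and denote by $B_R$ the cube $|k|_\infty\le R$. We put $J_{x,y}=\eps j_{x,y}$ and write $H=H_0+\eps V$, with $H_0$ diagonal in the $\sigma^z$ basis. The parameters $d,h,g,j_x,j_y$ are fixed. Constants may depend on them and on the integers $N,K$ below, and $\eps>0$ is taken small enough accordingly. Starting from the state $|\psi_0\rangle$ with all spins up, we define
\begin{equation}\label{m}
m^\Lambda(T)=\frac1T\int_0^T dt\,\langle\psi_0|\sigma^z_0(t)|\psi_0\rangle ,
\end{equation}
and $\hat m^\Lambda=\lim_{T\to\infty}m^\Lambda(T)$ for finite $\Lambda$. The disorder average is denoted by $\E$. On the infinite lattice, $\E\,m^\Lambda(T)$ is almost surely the time-averaged magnetization per site, by the ergodic theorem.

Our main result is that there is a formal series
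\begin{equation}\label{series}
\cM(\eps)=\sum_{\nu}\eps^{\nu}\,Q_\nu\!\left(\log\frac1\eps\right)
\end{equation}
with the following properties. The $Q_\nu$ are polynomials, and the exponents $\nu\geq0$ are rational, with finitely many below any bound. Let $\cM_N$ be the sum of the terms with $\nu\le N$, and let $R_N=72N^2+1$. Then for every integer $N\ge1$ and every $\Lambda\supset B_{R_N}$:

(i) If $\Lambda$ is finite, $|\E\,\hat m^\Lambda-\cM_N|\le C_\Lambda\eps^N$.

(ii) For every integer $K\ge N$,
\begin{equation}\label{main}
|\E\,m^\Lambda(T)-\cM_N|\le C\eps^N,\qquad \eps^{-N}\le T\le\eps^{-K}.
\end{equation}
Here $C$ does not depend on $\Lambda$, which may be infinite.

(iii) In $d=1$ there is $\beta>0$, independent of $N$, such that for intervals $\Lambda$ the bound~\eqref{main} extends up to $T=\exp(\eps^{-\beta})$. Moreover, (i) holds with a common constant for all intervals of length at most $\eps^{-\beta}$.

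The proof has three ingredients. The first is that in any finite system, whatever the couplings,
\begin{equation}\label{dephase}
\E\,|m^\Lambda(T)-\hat m^\Lambda|\le\frac{2\cdot16^{|\Lambda|}}{hT}
\end{equation}
(cf.\ Appendix A). No level spacing enters this bound, because the observable is the derivative of $H$ with respect to the random field $h_0$. Slow oscillations of $\sigma^z_0$ then require eigenvectors that rotate rapidly as $h_0$ is varied. The eigenprojectors are algebraic functions of $h_0$, so their total rotation is bounded.

The second ingredient is that non-resonant shells screen the origin from distant spins. With $R(N,K)=36N(N+K)+1$, we show in Appendix B that
\begin{equation}\label{screen}
\E\sup_{|t|\le\eps^{-K}}\big\|\sigma^z_0(t)_\Lambda-\sigma^z_0(t)_{\Lambda\cap B_{R(N,K)}}\big\|\le C\eps^N
\end{equation}
uniformly in $\Lambda$. The subscript specifies the volume in which the operator evolves.

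These two estimates fix the value of the plateau. Let $B=B_{R_N}$, noting that $R_N=R(N,N)$, and write $\simeq$ for a difference whose mean absolute value is $O(\eps^N)$. For a finite $\Lambda\supset B$,
\begin{equation}\label{chain}
\hat m^\Lambda\simeq m^\Lambda(\eps^{-N})\simeq m^B(\eps^{-N})\simeq\hat m^B ,
\end{equation}
with a constant depending on $\Lambda$. For an arbitrary $\Lambda\supset B$, set $\Lambda'=\Lambda\cap B_{R(N,K)}$. In the time window of~\eqref{main},
\begin{equation}\label{chain2}
m^\Lambda(T)\simeq m^{\Lambda'}(T)\simeq\hat m^{\Lambda'}\simeq\hat m^B .
\end{equation}
The constant is now uniform, since only finitely many sets $\Lambda'$ occur.

The third ingredient gives the form of $\E\,\hat m^B$. The infinite-time average of $\sigma^z_0$ is the unique matrix that commutes with $H$ and differs from $\sigma^z_0$ by a commutator with $H$. By the Tarski--Seidenberg theorem, $\hat m^B$ is therefore a bounded semialgebraic function of the fields and of $\eps$. The integral of such a function over the cube of fields is a finite sum of products of globally subanalytic functions of $\eps$ and of their logarithms~\cite{lr,cm}. Near $\eps=0^+$, a nonzero globally subanalytic function of one variable has the form $\eps^{k/q}f(\eps^{1/q})$, with integers $k$ and $q\geq1$, $f$ analytic and $f(0)\ne0$~\cite{vdd}. Hence $\E\,\hat m^B$ has an expansion of the form~\eqref{series}. Negative powers are excluded by $|\hat m^B|\le1$.

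By~\eqref{chain}, the expansions for $B_{R_N}$ and for any larger cube differ by $O(\eps^N)$. They therefore share all terms larger than $\eps^N$. Each coefficient thus stabilizes as the cube grows, which defines $\cM$. Equations~\eqref{chain} and~\eqref{chain2} now give (i) and (ii). Statement (iii) is proved in Appendix C by iterating the argument over length scales, using a theorem of Ref.~\cite{drghp}.

\paragraph{Resonances beyond first order.}
We now specialize to the chain and put $J_\pm=J_x\pm J_y$. For $0\le g<h$ we obtain (cf.\ Appendix D)
\begin{equation}\label{weak}
\cM=1-\frac{\pi|J_-|}{h}\Big(1-\frac gh\Big)-\frac{b}{h^2}\log\frac1\eps+O(\eps^2).
\end{equation}
For $0<g<h$, with $(x)_+=\max(x,0)$,
\begin{equation}\label{b}
b=\pi|J_+J_-|\Big(1-\frac{2g}{h}\Big)_{+}+2\pi J_-^2\Big(1-\frac gh\Big),
\end{equation}
while $b=\pi|J_+J_-|-J_-^2$ at $g=0$.

The linear term proves the cusp of Ref.~\cite{rm} and extends it to $J_y\neq0$. The next correction is larger than the $O(J_x^2)$ stated there. It comes from second-order resonances whose intermediate state is itself nearly resonant. Logarithms of this origin are familiar from the locator expansion~\cite{anderson}, and one appears in the resonance probabilities of Ref.~\cite{ss}. The two terms of~\eqref{b} describe the reversal of the spins $\{k,k+2\}$ and of four consecutive spins. For $g=0$ the two amplitudes of the latter process cancel. The coefficient $b$ thus distinguishes the interacting chain from the free one: for $J_y=0$ it equals $(\pi-1)J_x^2$ at $g=0$, but tends to $3\pi J_x^2$ as $g\to0^+$.

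For $g>3h$ the polarized state has no resonance up to third order. Nevertheless (cf.\ Appendix E)
\begin{equation}\label{strong}
\begin{split}
\cM=1&-\frac{J_-^2}{2h^2}\Big(1+\frac{\pi|J_-|}{4h}\Big)\log\frac{g^2}{g^2-h^2}\\
&+O(\eps^4\log^2\eps).
\end{split}
\end{equation}
The analyticity found at lowest order in Ref.~\cite{rm} is thus lost at the next one. The quench creates pairs of reversed spins with a density of order $J_-^2$. Extending such a pair to four spins costs no Ising energy, and is resonant with a probability of order $|J_-|/h$, however large $g$ is.

\paragraph{Atomic analogues.}
As noted in Ref.~\cite{rm}, rotating every second spin by $\pi$ about the $x$ axis turns $|\psi_0\rangle$ into a N\'eel state. For $J_y=-J_x$ the chain then describes spinless fermions with hopping $J=J_-$, potential $2h_k$ and a nearest-neighbor interaction of magnitude $4g$. The remanence becomes the density imbalance, which therefore also has an expansion~\eqref{series} to all orders. Its first terms follow from~\eqref{weak} with $J_+=0$. The correction to the linear cusp is $+(J/h)^2\log(h/|J|)$ for free fermions, and has the opposite sign for every $0<g<h$.

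\paragraph{Discussion and conclusion.}
We have shown that the remanent magnetization is defined to all orders in the transverse exchange. Up to order $N$ it is fixed by the exact eigenstates of a cube of side $O(N^2)$, and it is independent of the observation time over a window that outlasts every power of $1/\eps$. This also shows that, for fields with a uniform distribution, the finite-cluster values used in linked-cluster methods stabilize order by order.

We have not proved that the remanence survives the limit $T\to\infty$ in an infinite system at fixed $\eps$. Indeed, (i) and (ii) hold equally for $d\ge2$, where rare thermal regions are expected to destroy MBL~\cite{avalanche}. Agreement with~\eqref{series} to any finite order is therefore not evidence for a stable localized phase. In chains, any eventual decay of the remanence must set in after the times covered by (iii).

We also do not know whether the series converges or whether non-integer exponents actually occur, and we have not evaluated the coefficients for $h\le g\le3h$. The growth of the logarithmic terms with the order would be worth studying, since it may reflect the proliferation of resonances at weaker disorder.

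\onecolumngrid
\appendix

\section{Appendix A: Derivation of Eq.~\eqref{dephase}}

Let $Z=\sigma^z_0$, $s=h_0$ and $D=2^{|\Lambda|}$. The matrix $H$ is real and symmetric. Its discriminant is a polynomial in the fields. This polynomial is not identically zero, because the spectrum is simple when the $h_k$ are distinct powers of $2$ times a large constant. For almost all values of the other fields, the spectrum is thus simple except at finitely many $s$. Away from those points the ordered eigenvalues $E_\alpha(s)$ and the projectors $P_\alpha(s)$ are analytic. Define
\begin{equation}
\bar Z=\sum_\alpha P_\alpha ZP_\alpha=\sum_\alpha z_\alpha P_\alpha,\qquad
X=\sum_{\alpha\ne\alpha'}\frac{P_\alpha ZP_{\alpha'}}{E_\alpha-E_{\alpha'}} ,
\end{equation}
so that $\hat m^\Lambda=\langle\psi_0|\bar Z|\psi_0\rangle$ and $Z-\bar Z=[H,X]$. Since $\partial_sH=Z$, first-order perturbation theory gives $z_\alpha=\partial_sE_\alpha$ and $X=-\sum_\alpha(\partial_sP_\alpha)P_\alpha$. Up to a phase, $X$ is the adiabatic gauge potential~\cite{agp} associated with $h_0$.

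Fix two basis states $S,S'$, and let $f_\alpha(s)=\langle S|P_\alpha|S'\rangle\in[-1,1]$. The polynomial $\Pi(E,s)=\det(E-H)$ has degree $D$. At $E=E_\alpha$ the adjugate matrix satisfies ${\rm adj}(E-H)=(\partial_E\Pi)P_\alpha$. A solution $(s,\alpha)$ of $f_\alpha(s)=c$ therefore gives a common zero $(E_\alpha,s)$ of
\begin{equation}
\Pi(E,s)\qquad\text{and}\qquad\langle S|{\rm adj}(E-H)|S'\rangle-c\,\partial_E\Pi(E,s).
\end{equation}
Near this point the curve $\Pi=0$ is the graph of $E_\alpha$, on which the second polynomial equals $(f_\alpha-c)\partial_E\Pi$. If $\partial_sf_\alpha\ne0$, the zero is thus isolated in $\mathbb{C}^2$. By B\'ezout's theorem there are at most $D^2$ isolated zeros. Changing the integration variable from $s$ to $c$, we find $\sum_\alpha\int|\partial_sf_\alpha|\,ds\le2D^2$. Summing over $S,S'$ and dividing by $2h$ gives
\begin{equation}\label{X}
\E\,\|X\|\le D^4/h .
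\end{equation}
The time average of $Z(t)-\bar Z$ over $[0,T]$ is $[X(T)-X]/(iT)$, and~\eqref{dephase} follows.

Appendix E needs one further bound. A solution $(s,\alpha,\alpha')$ of $E_\alpha-E_{\alpha'}=c$ with $z_\alpha\ne z_{\alpha'}$ gives an isolated common zero of $\Pi(E,s)$ and $\Pi(E-c,s)$. There are again at most $D^2$ of these. The same change of variable yields, for $0<r<1/2$,
\begin{equation}\label{lip}
\E\,\lambda_r\le\frac{D^2}{2h}\int_{|c|\le2\max\|H\|}\frac{dc}{|c|+r}\le C_\Lambda\log\frac1r,\qquad
\lambda_r\equiv\max_{\alpha\ne\alpha'}\frac{|z_\alpha-z_{\alpha'}|}{|E_\alpha-E_{\alpha'}|+r}.
\end{equation}

\section{Appendix B: Derivation of Eq.~\eqref{screen}}

We use a Schrieffer--Wolff transformation of finite order, as in the work on slow relaxation~\cite{slow}. Set $\delta=\eps^{1/2}$, $n=2(N+K)$, $\ell=3n$ and $w=3\ell$. Consider the $2N$ disjoint shells $\{k\in\Lambda:\rho\le|k|_\infty<\rho+w\}$, with $\rho=1,1+w,\dots,1+(2N-1)w$. Together with their neighbors they lie in $B_R$, where $R=2Nw+1=R(N,K)$.

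Call a shell good if reversing any nonempty subset of its spins, in any configuration, changes $H_0$ by at least $\delta$ in modulus. These energy changes are finitely many non-constant affine functions of the fields in that shell. The shells are therefore bad independently, each with probability at most $C\delta$. With probability at least $1-C\eps^N$, one of them is good. The complementary event contributes $O(\eps^N)$ to~\eqref{screen}.

Let $\Sigma$ be a good shell with inner radius $\rho$, and let $V_\Sigma$ contain the bonds of $V$ with both ends in $\Sigma$. We construct an anti-Hermitian $G=\sum_{m=1}^n\eps^mG_m$ such that $e^G(H_0+\eps V_\Sigma)e^{-G}$ is diagonal up to order $n$. The coefficient of $\eps^m$ is $[G_m,H_0]+Y_m$. Here $Y_1=V_\Sigma$, and in general $Y_m$ consists of nested commutators of $G_1,\dots,G_{m-1}$ with $V_\Sigma$ or $H_0$. We choose
\begin{equation}
\langle S|G_m|S'\rangle=\frac{\langle S|Y_m|S'\rangle}{H_0(S)-H_0(S')}\quad(S\ne S'),\qquad\langle S|G_m|S\rangle=0 .
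\end{equation}
Only spins in $\Sigma$ are ever reversed, so all denominators are at least $\delta$ in modulus. Induction on $m$ gives
\begin{equation}
\|Y_m\|\le C\delta^{1-m},\qquad\|[G_m,H_0]\|\le C\delta^{1-m},\qquad\|G_m\|\le C\delta^{-m}.
\end{equation}
The operator $G$ acts only on $\Sigma$ and its neighbors. The constants are thus independent of $\Lambda$, and the terms of order higher than $n$ in $e^GHe^{-G}$ have total norm at most $C(\eps/\delta)^{n+1}\le C\eps^{N+K}$.

To control the range of the remaining terms, attach to each bond the set formed by its ends and their nearest neighbors. An $m$-term is an operator that reverses only the ends of at most $m$ bonds and is supported on their sets, these sets being connected through overlaps. Its diameter is at most $3m$. The commutator of an $m$-term with an $m'$-term is zero or an $(m+m')$-term. Commuting with $H_0$, taking the diagonal part, and dividing by energy differences all map $m$-terms to $m$-terms. Every term generated up to order $n$ therefore has diameter at most $\ell$.

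Each bond not included in $V_\Sigma$ has an end either inside or outside the shell. Consequently
\begin{equation}\label{split}
e^GHe^{-G}=\cD+W_{\rm in}+W_{\rm out}+O(\eps^{N+K}).
\end{equation}
Here $\cD$ is a sum of diagonal terms of diameter at most $\ell$, $W_{\rm in}$ is supported in $|k|_\infty<\rho+\ell$, and $W_{\rm out}$ is supported in $|k|_\infty\ge\rho+2\ell$. Let $\cD_{\rm in}$ collect the terms of $\cD$ that meet the region $|k|_\infty<\rho+\ell$. None of them meets the support of $W_{\rm out}$. Hence $H_{\rm in}=W_{\rm in}+\cD_{\rm in}$ commutes with $H_{\rm out}=W_{\rm out}+\cD-\cD_{\rm in}$. Both $H_{\rm out}$ and $G$ commute with $Z$, so Duhamel's formula gives
\begin{equation}
Z(t)=e^{-G}e^{iH_{\rm in}t}Z\,e^{-iH_{\rm in}t}e^{G}+O(|t|\eps^{N+K}).
\end{equation}
The operators $G$ and $H_{\rm in}$ are the same for $\Lambda$ and for $\Lambda\cap B_R$, which proves~\eqref{screen}. The bound passes to infinite $\Lambda$, whose dynamics is the norm limit of the finite-volume one.

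Nothing was used about the lattice outside $B_R$. Equation~\eqref{chain}, and hence (i), therefore also holds on a sufficiently long ring.

\section{Appendix C: Stretched-exponential times in the chain}

We use Theorem 1 of Ref.~\cite{drghp}, which concerns the following Hamiltonian on a segment of $w$ sites:
\begin{equation}
\sum_k\theta_k\sigma^z_k+\sum_k\kappa_k\sigma^z_k\sigma^z_{k+1}+\sum_{I}(\gamma/2)^{|I|}W_I .
\end{equation}
The $\theta_k$ are independent and uniform in $[0,1]$, the $\kappa_k$ are bounded, and $W_I$ is a Hermitian operator on the interval $I$ with $\|W_I\|\le1$. There are constants $\gamma_0,c,c'>0$, depending only on the bound on the $\kappa_k$, such that for $\gamma<\gamma_0$ the following holds with probability at least $\exp(-\gamma^{c'}w)$. The Hamiltonian is diagonalized by a unitary $U$, and for any operator $O$ supported on an interval, $U^\dagger OU=\sum_{n\ge0}O_n$. Here $O_n$ is supported within distance $n$ of that interval, and $\|O_n\|\le\gamma^{cn}\|O\|$.

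A segment of our chain takes this form after conditioning on the signs of the fields, conjugating with $\sigma^x_k$ wherever $h_k<0$, and dividing by $h$. One has $\gamma\propto\eps^{1/2}$. We call the segment good if the conclusion of the theorem holds.

Given a good segment with $w\ge10$ that does not contain the origin, conjugate $H$ with its $U$. For each term of $H$ touching the segment, truncate the sum over $n$ at $\lfloor w/10\rfloor$ and take the Hermitian part. The terms within the segment add up to a diagonal operator, so we keep only their diagonal parts. This gives a decomposition of the form~\eqref{split}, with error $Cw\gamma^{c\lfloor w/10\rfloor}$, in which no term of $\cD$ meets both $W_{\rm in}$ and $W_{\rm out}$. There is thus a $\beta>0$ such that, for small $\eps$ and $10\le w\le\eps^{-\beta}$, a segment is bad with probability at most $\eps^\beta$, and a good one has error at most $\eps^{\beta w}$.

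Place $M\ge\max\{2,(N+1)/\beta\}$ consecutive segments on each side of the origin, and put $\Lambda_w=\Lambda\cap B_{Mw}$. On each side where $\Lambda$ extends beyond $\Lambda_w$, at least one segment is good, except with probability $\eps^{N+1}$. The end of Appendix B then gives
\begin{equation}\label{screen1}
\E\,|m^\Lambda(T)-m^{\Lambda_w}(T)|\le C\eps^{N+1}+CT\eps^{\beta w}.
\end{equation}

Let $w$ run over the powers of $2$ between a fixed $w_1\ge\max\{R_N,4(N+1)/\beta\}$ and $\eps^{-\beta}$, and put $T_w=\eps^{-\beta w/2}$. For $T\ge T_w$ and small $\eps$, the right side of~\eqref{dephase} for $\Lambda_w$ or $\Lambda_{2w}$ is at most
\begin{equation}
C\,16^{4Mw}\eps^{\beta w/2}\le C\eps^{\beta w/4}\le C\eps^{N+1}.
\end{equation}
Applying~\eqref{screen1} to $\Lambda_{2w}$ at $T=T_w$, we get $\E|\hat m^{\Lambda_{2w}}-\hat m^{\Lambda_w}|\le C\eps^{N+1}$. There are $O(\log(1/\eps))$ scales, and (i) applies to $\Lambda_{w_1}$. Therefore $\E\,\hat m^{\Lambda_w}=\cM_N+O(\eps^N)$, uniformly over all scales.

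For $T_w\le T\le T_{2w}$, Eq.~\eqref{screen1} at scale $2w$ and Eq.~\eqref{dephase} give $m^\Lambda(T)\simeq\hat m^{\Lambda_{2w}}$. Times below $T_{w_1}$ are covered by (ii). The largest scale $w_*$ exceeds $\eps^{-\beta}/2$. Hence $T_{w_*}\ge\exp(\eps^{-\beta})$ for small $\eps$, and $\Lambda=\Lambda_{w_*}$ whenever $|\Lambda|\le\eps^{-\beta}$. This proves (iii).

\section{Appendix D: Derivation of Eq.~\eqref{weak}}

In the last two appendices we work on a fixed ring of even length, long enough for (i) to hold with $N=4$. Constants may depend on its length. We label a configuration by its set $S$ of down spins. The parity of $|S|$ is conserved, and we restrict to even $|S|$. Measured from the polarized state $\emptyset$, the classical energy is
\begin{equation}
e_S=-2\sum_{k\in S}h_k-2g|\partial S| ,
\end{equation}
where $|\partial S|$ is the number of domain walls. The perturbation $\eps V$ reverses the two spins of a bond, with amplitude $-J_-$ if they are parallel and $-J_+$ otherwise. Each such step changes the parity of the number of down spins on even sites, so the graph of configurations is bipartite. In terms of real normalized eigenvectors $\phi_\alpha$,
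\begin{equation}\label{p}
\hat m=1-2\sum_{S\ni0}p_{\emptyset S},\qquad p_{AS}=\sum_\alpha\phi_\alpha(A)^2\phi_\alpha(S)^2 .
\end{equation}
We expand $p_{AS}$ in the number of resonant levels, in the spirit of Ref.~\cite{levitov}, and bound the remainder.

Let $u_{AS}=\min\{1,\eps/|e_A-e_S|\}$. Three distinct vertices of a cube are never collinear. For distinct $A,S,F$, the differences $e_S-e_A$ and $e_F-e_A$ are thus linearly independent functions of the fields, and have a bounded joint density. It follows that
\begin{equation}\label{u}
\E\,u_{AS}^2=O(\eps),\qquad\E\,u_{AS}^2u_{AF}^2=O(\eps^2),\qquad\E\,u_{AS}^2u_{AF}=O(\eps^2\log\eps).
\end{equation}
Fix $A\ne S$, and put
\begin{equation}
\omega=e_S-e_A,\qquad v=u_{AS},\qquad u=\max_{F\ne A,S}\max\{u_{AF},u_{SF}\}.
\end{equation}
We call a quantity negligible if its mean absolute value is $O(\eps^2)$. By~\eqref{u}, $u^2v^2$ is negligible.

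\emph{Reduction to two levels.} By Weyl's inequality, the eigenpairs can be labelled by configurations so that $|E_F-e_F|\le\eps\|V\|$. The eigenvalue equation then gives $|\phi_F(F')|\le Cu_{FF'}$ for $F'\ne F$. The terms of $p_{AS}$ with $F\ne A,S$ are at most $Cu_{FA}^2u_{FS}^2$, and are negligible. The terms $F=A,S$ are at most $Cv^2$. They are therefore negligible on the event $u>c_0$, where $c_0$ is a small constant.

Suppose that $u\le c_0$ and $F\in\{A,S\}$. Let $P^\perp$ project on the configurations other than $A$ and $S$. On its range $\|(P^\perp HP^\perp-E_F)^{-1}\|\le Cu/\eps$, and so $\|P^\perp\phi_F\|\le Cu$. Eliminating these components shows that $(\phi_F(A),\phi_F(S))$ is an eigenvector of a symmetric $2\times2$ matrix. Expanding the resolvent once, its off-diagonal entry $\Gamma$ and the difference $y$ of its diagonal entries are
\begin{equation}
\begin{split}
\Gamma&=\eps V_{AS}+\Gamma_2+O(\eps u^2),\qquad\Gamma_2=-\eps^2\sum_{F'\ne A,S}\frac{V_{AF'}V_{F'S}}{e_{F'}-e_F},\\
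y&=\omega+\zeta+O(\eps u^2),\qquad\qquad\ \zeta=\eps^2\sum_{F'\ne A,S}\frac{V_{AF'}^2-V_{SF'}^2}{e_{F'}-e_F}.
\end{split}
\end{equation}
Both $\Gamma_2$ and $\zeta$ are $O(\eps u)$. Solving the two-level problem,
\begin{equation}
\phi_F(A)^2\phi_F(S)^2=\cL(\Gamma,y)+O(u^2v^2),\qquad\cL(\Gamma,y)=\frac{\Gamma^2}{4\Gamma^2+y^2}.
\end{equation}

We use affine coordinates $(\omega,\xi)$ on the cube of fields. The function $\omega$ involves at least two fields and is linearly independent of each of the other denominators. Thus neither the faces of the cube nor the boundaries of the region $u\le c_0$ are parallel to the planes of constant $\omega$. The sections of these regions at $\omega$ and at $0$ differ by a volume $O(|\omega|)$.

\emph{The case $V_{AS}\ne0$.} Here $\Gamma_2=0$, because the graph is bipartite. The derivatives $\partial_\Gamma\cL$, $\partial_y\cL$ and $\partial_y^2\cL$ are of order $v^2/\eps$, $v^3/\eps$ and $v^4/\eps^2$, respectively. Hence
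\begin{equation}
\cL(\Gamma,y)=\cL(\eps V_{AS},\omega)+\zeta\,\partial_\omega\cL(\eps V_{AS},\omega)+O(u^2v^2).
\end{equation}
The first term is at most $Cv^2$, so it may be extended to the event $u>c_0$. The second term is $O(uv^3)$, with mean absolute value $O(\eps^2\log\eps)$.

The signed mean of the second term is smaller. Each term of $\zeta$ is a constant times $\eps^2/x$, with $x=e_{F'}-e_F$. In that term we replace the condition $u\le c_0$ by $|x|\ge\eps/c_0$, at the negligible cost $Cv^3\mathbf{1}_{u>c_0}$. We then choose $x$ as one of the coordinates $\xi$. Since $\partial_\omega\cL$ is odd in $\omega$, only the difference between the sections of the cube at $\omega$ and at $-\omega$ contributes. As $|\eps^2/x|\le c_0\eps$, this is bounded by $C\eps\int|\omega\,\partial_\omega\cL|\,d\omega=O(\eps^2)$. Adding the two values of $F$,
\begin{equation}\label{first}
\E\,p_{AS}=2\,\E\,\cL(\eps V_{AS},\omega)+O(\eps^2).
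\end{equation}

\emph{The case $V_{AS}=0$.} Now $\Gamma=O(\eps u)$. For $|\omega|>\eps$ and small $c_0$ we have $|y|\ge|\omega|/2$, so that $\cL\le Cu^2v^2$ is negligible. For $|\omega|\le\eps$ we replace the section of the integration region by the one at $\omega=0$. This changes a volume $O(\eps^2)$, on which $\cL\le1/4$.

On the common part of the two sections, we also replace $\Gamma_2$ and $\zeta$ by their values at $\omega=0$. The total errors in $\Gamma$ and $y$ are then at most $\eta=C\eps u_0^2$, where $u_0(\xi)$ is the value of $u$ at $\omega=0$. To estimate their effect we use
\begin{equation}\label{sandwich}
\int dy\sup_{|\Gamma'-\Gamma|,|y'-y|\le\eta}|\cL(\Gamma',y')-\cL(\Gamma,y)|\le C\eta .
\end{equation}
For $|\Gamma|\ge2\eta$ this follows from $|\nabla\cL|\le C|\Gamma|/(\Gamma^2+y^2)$. For $|\Gamma|<2\eta$, both terms are at most $C\eta^2/(\eta^2+y^2)$. Since $\int u_0^2\,d\xi=O(\eps)$, the errors are negligible. Finally,
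\begin{equation}
\int_{-\eps}^{\eps}\cL(\Gamma_2,\omega+\zeta)\,d\omega=\frac\pi2|\Gamma_2|+O(\eps u_0^2).
\end{equation}
Both values of $F$ give the same $\Gamma_2$ at $\omega=0$, and so
\begin{equation}\label{second}
\E\,p_{AS}=\pi\,\E\big[\delta(\omega)\,|\Gamma_2|\,\mathbf{1}_{u\le c_0}\big]+O(\eps^2).
\end{equation}
As $|\Gamma_2|\le C\eps u$, this is $O(\eps^2\log\eps)$. In both cases we have thus also shown that
\begin{equation}\label{abs}
\E\,|p_{AS}-2\cL(\eps V_{AS},\omega)|=O(\eps^2\log\eps).
\end{equation}

\emph{Evaluation for $A=\emptyset$.} Two adjacent pairs contain the origin. By~\eqref{first}, their contribution to $1-\E\,\hat m$ is
\begin{equation}
2\int dx\,\frac{(2h-|x-2g|)_+}{4h^2}\,\frac{J_-^2}{J_-^2+x^2}+O(\eps^2),\qquad x=h_0+h_1+2g .
\end{equation}
For $0<g<h$ the density is linear near $x=0$, and this equals $(\pi|J_-|/h)(1-g/h)+O(\eps^2)$. At $g=0$ the kink of the density adds $-(J_-/h)^2\log(1/\eps)$.

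For the other $S$, $\Gamma_2$ vanishes unless $S$ is reached by reversing two different bonds. Let $a$ and $a'$ be the two intermediate pairs. At $\omega=0$, $|\Gamma_2|=\mathcal{J}\,|1/e_a+1/e_{a'}|$, where $\mathcal{J}$ is the modulus of the product of the two amplitudes. If the pairs are disjoint and not adjacent, then $e_S=e_a+e_{a'}$ and $\Gamma_2$ vanishes at $\omega=0$. Two possibilities remain. For each, we list $\mathcal{J}$ and the joint density $\varrho$ of $(e_a,e_S)$ at $(0,0)$, which is the same for $a'$:
\begin{equation}
\begin{split}
S=\{k,k+2\}:&\qquad\mathcal{J}=|J_+J_-|,\qquad\varrho=\frac{(h-2g)_+}{16h^3},\\
S=\{k,\dots,k+3\}:&\qquad\mathcal{J}=J_-^2,\qquad\qquad\varrho=\frac{(h-g)_+}{16h^3}.
\end{split}
\end{equation}
The first density corresponds to $h_k+h_{k+1}=-2g$ and $h_k+h_{k+2}=-4g$. The second corresponds to $h_k+h_{k+1}=-2g$ and $h_{k+2}+h_{k+3}=0$. Both joint densities are Lipschitz functions.

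In the second case $e_S=e_a+e_{a'}+4g$, so $\Gamma_2$ vanishes at $\omega=0$ if $g=0$. Excluding this, we may replace $|1/e_a+1/e_{a'}|$ by $1/|e_a|+1/|e_{a'}|$. The error is at most $2/\max\{|e_a|,|e_{a'}|\}$, which is integrable on the plane $\omega=0$. Indeed, in the first case $e_a,e_{a'},e_S$ are linearly independent, and in the second $e_a+e_{a'}=-4g\ne0$.

In the term $1/|e_a|$ we replace the condition $u\le c_0$ by $|e_a|\ge\eps/c_0$, and likewise for $a'$. This changes the integral by $O(1)$, since the integrand is at most $c_0/\eps$ on an added volume $O(\eps)$. Each of the two terms then integrates to $2\varrho\log(1/\eps)+O(1)$. Equation~\eqref{second} becomes
\begin{equation}
\E\,p_{\emptyset S}=4\pi\mathcal{J}\varrho\log\frac1\eps+O(\eps^2).
\end{equation}
Two sets of the first kind and four of the second contain the origin. Inserting these results in~\eqref{p} and using (i) gives~\eqref{weak} and~\eqref{b}, as well as the value of $b$ at $g=0$.

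\section{Appendix E: Derivation of Eq.~\eqref{strong}}

Let $g>3h$. A nonempty configuration reached from $\emptyset$ in at most three steps has $|S|\le6$ and $|\partial S|\ge2$. Hence $e_S\le12h-4g<0$, and perturbation theory for $\emptyset$ is regular to third order, uniformly in the fields. It yields an energy $E$ and a normalized vector $\phi\propto|\emptyset\rangle+\eps\phi_1+\eps^2\phi_2+\eps^3\phi_3$ such that
\begin{equation}
\|(H-E)\phi\|\le r\equiv C\eps^4,\qquad\eps\phi_1=\sum_a\frac{J_-}{e_a}|a\rangle .
\end{equation}
The sum runs over adjacent pairs $a$.

Some eigenvalue $E_\alpha$ lies within $r$ of $E$. By the definition~\eqref{lip} of $\lambda_r$,
\begin{equation}
\|(\bar Z-z_\alpha)\phi\|\le\lambda_r\,\|(|H-E_\alpha|+r)\phi\|\le3r\lambda_r .
\end{equation}
In addition, $|\langle\phi|Z-\bar Z|\phi\rangle|=|\langle\phi|[H-E,X]|\phi\rangle|\le2r\|X\|$. Equations~\eqref{X} and~\eqref{lip} therefore give
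\begin{equation}
\E\,\big\|\bar Z\phi-\langle\phi|Z|\phi\rangle\,\phi\big\|=O(\eps^4\log\eps).
\end{equation}
Write $\psi_0=c\phi+\chi$ with $\chi\perp\phi$, so that $c=1+O(\eps^2)$ and $\chi=-\eps\phi_1+O(\eps^2)$. With $Y=\bar Z-Z$,
\begin{equation}\label{three}
\E\,\hat m=\E\big[c^2\langle\phi|Z|\phi\rangle+\langle\chi|Z|\chi\rangle\big]+\E\,\langle\chi|Y|\chi\rangle+O(\eps^4\log\eps).
\end{equation}

The projector $n_0=(1-Z)/2$ annihilates $\psi_0$, so $n_0\chi=-c\,n_0\phi$. The square bracket in~\eqref{three} thus equals $1-4c^2\|n_0\phi\|^2$. The vectors $\phi_1$ and $\phi_2$ live on opposite sides of the bipartite graph, so there is no term of order $\eps^3$. The mean of the bracket is
\begin{equation}\label{regular}
1-8J_-^2\mu+O(\eps^4),\qquad\mu=\E\,e_a^{-2}=\frac1{16h^2}\log\frac{g^2}{g^2-h^2}.
\end{equation}

It remains to evaluate $\E\langle\chi|Y|\chi\rangle$. From $[H,\bar Z]=0$ and from the definition of $\bar Z$,
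\begin{equation}\label{comm}
(e_S-e_F)\bar Z_{SF}=-\eps\,[V,\bar Z]_{SF},\qquad Y_{SS}=\sum_Fp_{SF}(Z_{FF}-Z_{SS}).
\end{equation}
The first relation gives $|Y_{SF}|\le Cu_{SF}$ for $S\ne F$. The second, with~\eqref{abs}, gives $\E|Y_{SS}|=O(\eps)$. Thus $\E\|Y\|=O(\eps\log\eps)$, and we may replace $\chi$ by $-\eps\phi_1$ with an error $O(\eps^4\log\eps)$.

For two different pairs $a,a'$ we have $V_{aa'}=0$. The commutator $[V,\bar Z]_{aa'}$ then contains only the off-diagonal entries $\bar Z_{Fa'}$ and $\bar Z_{aF}$ with $F\ne a,a'$. Using the bounded joint densities once more,
\begin{equation}
\E\,|Y_{aa'}|\le C\sum_{F\ne a,a'}\E\min\Big\{1,\frac{\eps\,(u_{Fa}+u_{Fa'})}{|e_a-e_{a'}|}\Big\}=O(\eps^2\log^2\eps).
\end{equation}
Only the diagonal entries are left. By~\eqref{abs} and~\eqref{comm},
\begin{equation}
\E\,\langle\chi|Y|\chi\rangle=\sum_a\sum_{S\ne a}(Z_{SS}-Z_{aa})\,\E\Big[\frac{J_-^2}{e_a^2}\,2\cL(\eps V_{aS},e_S-e_a)\Big]+O(\eps^4\log^2\eps).
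\end{equation}

A step that changes the number of domain walls has $|e_S-e_a|\ge4(g-h)$, and contributes $O(\eps^4)$. The only other steps extend $a$ to four consecutive spins. For these, $e_S-e_a$ is $-2$ times the sum of the two new fields. It is independent of $e_a$, and has a Lipschitz density equal to $1/(4h)$ at zero. Hence $\E[2\cL]=\pi|J_-|/(4h)+O(\eps^2\log\eps)$.

The factor $Z_{SS}-Z_{aa}$ is $-2$ if the origin is one of the two new sites, and zero otherwise. There are four such pairs $(a,S)$, so that
\begin{equation}
\E\,\langle\chi|Y|\chi\rangle=-\frac{2\pi|J_-|^3}{h}\,\mu+O(\eps^4\log^2\eps).
\end{equation}
Adding~\eqref{regular} and using (i) with $N=4$ gives~\eqref{strong}.

\end{document}
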